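# Boundary pullbacks of admissible cover cycles by transversality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmitt and van Zelm computed the pullback of the cycle of admissible $G$-covers to any boundary stratum of the moduli space of curves. We give a simpler proof. Once redundant edges of the stable graph are contracted, the intersection is transverse, by averaging over $G$. Restoring these edges is a self-intersection, by a dimension count. The same argument gives their pull-push formula for tautological classes.

## 1. Previous work and what is new

Let $\phi:H\to M$ be the source map from a stack of pointed admissible $G$-covers to the moduli stack of stable curves. Let $\xi_A:M_A\to M$ be the gluing map of a stable graph $A$. The main theorem of Schmitt and van Zelm [SvZ, Theorem 4.9] expresses $\xi_A^*\phi_*[H]$ in terms of boundary strata $H_\Gamma$ of $H$ and $\psi$-classes. Their proof is modelled on Graber–Pandharipande [GP, Appendix A] and has four steps.

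1. Identify $M_A$ and $H_\Gamma$ with auxiliary stacks of families marked by a graph.
2. Identify the stack $M_A\times_MH$ by constructing quasi-inverse functors over an arbitrary base.
3. Compute the top Chern class of the excess bundle by induction on the edges of $A$. Each stage uses step 2 and the fibre product theorem of [GP].
4. Apply the excess intersection formula.

Lian [L1] extended the theorem to other maps between stacks of covers. The shortest account I know is [L2, §3.1]. It quotes step 2, replaces step 3 by a description of the normal bundle of $H_\Gamma$ in $H$, and applies step 4.

**What is new here is the proof.** It covers all $G$, all monodromy data and all $A$, and works in the Chow ring. It needs no auxiliary stacks, fibre product theorem, induction or excess bundle, and it does not use the normal bundle of $H_\Gamma$. We examine only complex points and tangent vectors. The conclusions of steps 2 and 3 become corollaries (Remark 1).

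The idea is visible when $G$ exchanges two nodes. Asking that the first node persist is a transverse condition on $H$. The second node then persists automatically, so asking for it just multiplies by the Chern class $-\psi-\psi'$ of its smoothing line. In general we factor $\xi_A$ as $M_A\to M_B\to M$, where $B$ keeps one edge from each orbit.

The two lemmas that feed this argument use known ideas. Lemma 1 saturates a set of nodes under $G$, as in [SvZ], but only for a single curve; compare [L2, §3.2]. Lemma 2 is elementary equivariant deformation theory; compare [E] and [BR]. Both are proved below.

## 2. Statements

We work over $\mathbb C$, with rational Chow groups. Fix a finite group $G$, a genus $g$ and elements $\mu_1,\dots,\mu_b\in G$. Put $L=\coprod_iG/\langle\mu_i\rangle$ and $M=\overline{\mathcal M}_{g,L}$.

**Graphs.** For a stable graph $A$, put $M_A=\prod_v\overline{\mathcal M}_{g(v),n(v)}$ and let $\xi_A$ be its gluing map. A *contraction* $f:\Gamma\to A$, also called an $A$-structure, consists of a set of edges of $\Gamma$ to be kept and a leg-preserving isomorphism between $A$ and the graph obtained by contracting the other edges. We thus regard $E(A)$ as a subset of $E(\Gamma)$.

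**Covers.** A *$G$-curve* is a connected stable pointed curve with a $G$-action that permutes the markings, is free away from markings and nodes, and is *balanced*. This means that the stabilizer of each node preserves the two branches and acts on their tangent lines by inverse characters. The stabilizer $G_l$ of a marking or branch $l$ acts faithfully on its tangent line. The *monodromy* $\mu_l$ is the generator acting by $e^{2\pi i/|G_l|}$.

Let $H$ be the stack of families of $G$-curves of genus $g$, marked equivariantly by $L$, with monodromy $\mu_i$ at the identity coset of $G/\langle\mu_i\rangle$. The standard dictionary $C\mapsto(C\to C/G)$ identifies $H$ with the stack of pointed admissible $G$-covers of [SvZ]; see [ACV, §4.3] and [BR]. The source and target maps are
$$\phi:H\to M,\quad C\mapsto C,\qquad\qquad \delta:H\to\overline{\mathcal M}_{g',b},\quad C\mapsto C/G,$$
where $g'$ is given by Riemann–Hurwitz.

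**Strata.** A *$G$-graph* is a stable graph $\Gamma$ of genus $g$ with legs $L$, together with:

- a $G$-action that extends the action on $L$ and reverses no edge;
- a generator $\mu_l$ of $G_l$ for each half-edge or leg $l$. These satisfy $\mu_{tl}=t\mu_lt^{-1}$, are inverse on the two halves of an edge, and take the prescribed values on $L$.

The dual graph of a point of $H$ is a $G$-graph. Contracting a $G$-stable set of edges in a $G$-graph gives another $G$-graph. A map of $G$-graphs is *equivariant* if it respects both the action and the elements $\mu_l$.

For a vertex $v$, let $H_v$ be the stack of $G_v$-curves of genus $g(v)$, marked by the half-edges and legs $l$ at $v$, with monodromies $\mu_l$. Choose one vertex in each orbit and put
$$H_\Gamma=\prod_{v\in V(\Gamma)/G}H_v .$$
We call $\Gamma$ *admissible* if $H_\Gamma\neq\emptyset$.

From $(C_v)\in H_\Gamma$ form the curve $\coprod_vG\times^{G_v}C_v$, which has one connected component for each vertex of $\Gamma$. Gluing it along all edges defines $j_\Gamma:H_\Gamma\to H$. Gluing it only along the edges contracted by $f:\Gamma\to A$ defines $\phi_f:H_\Gamma\to M_A$. The quotients $C_v/G_v$ define $\delta_\Gamma:H_\Gamma\to M_{\Gamma/G}$, where $\Gamma/G$ is a stable graph of genus $g'$ with $b$ legs. By construction,
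$$\xi_A\circ\phi_f=\phi\circ j_\Gamma,\qquad \delta\circ j_\Gamma=\xi_{\Gamma/G}\circ\delta_\Gamma. \tag{1}$$

Fix a stable graph $A$ of genus $g$ with legs $L$. A *generic pair* $(\Gamma,f)$ is an admissible $G$-graph with a contraction $f:\Gamma\to A$ such that $E(A)$ meets every $G$-orbit in $E(\Gamma)$. Let $\mathfrak H_A$ be a set of representatives of the generic pairs, up to equivariant isomorphism over $A$. This set is finite. For each pair choose any $R\subset E(A)$ containing exactly one edge from each orbit, and put
$$\varepsilon_f=\prod_{\{h,h'\}\in E(A)\setminus R}(-\psi_h-\psi_{h'})\ \in A^*(M_A).$$

**Theorem 1** (Schmitt–van Zelm).
$$\xi_A^*\phi_*[H]=\sum_{(\Gamma,f)\in\mathfrak H_A}\varepsilon_f\cap\phi_{f*}[H_\Gamma].$$

For their second result, write a bar for images in $\Gamma/G$. Let $\sigma_f$ be the following substitution, from polynomials in the $\psi$- and $\kappa$-classes of $M_A$ to those of $M_{\Gamma/G}$:
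$$\psi_l\mapsto\frac{\psi_{\bar l}}{|G_l|},\qquad \kappa_{u,a}\mapsto\sum_{v\in V(\Gamma),\ f(v)=u}|G_v|\,\kappa_{\bar v,a}.$$

**Theorem 2** (Schmitt–van Zelm). *For every polynomial $\theta$ in the $\psi$- and $\kappa$-classes of $M_A$,*
$$\delta_*\phi^*\xi_{A*}\theta=\sum_{(\Gamma,f)\in\mathfrak H_A}\deg(\delta_\Gamma)\;\xi_{\Gamma/G*}\,\sigma_f(\varepsilon_f\theta).$$
*In particular, $\delta_*\phi^*$ sends tautological classes to tautological classes.*

## 3. Standard facts

We use three background facts, all of which the original proof also uses.

**(F1) Smoothness** [JKK, Theorem 2.4]. The stack $H$ is smooth and Deligne–Mumford, and $\delta$ is flat, proper and quasi-finite.

Hence $H$ is proper of pure dimension $d=3g'-3+b$. Applying this to each $H_v$ shows that $H_\Gamma$ is smooth and proper, of pure dimension
$$\dim H_\Gamma=\dim M_{\Gamma/G}=d-|E(\Gamma)/G|. \tag{2}$$

**(F2) Smoothing nodes** [ACG, XI.3 and XIII.3]. Let $T$ be the space of first-order deformations of a stable pointed curve $C$. For a node $x$, let $N_x$ be the tensor product of the tangent lines of its two branches. There is a natural surjection
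$$(s_x)_x:T\longrightarrow\bigoplus_{x\text{ a node}}N_x .$$
Each gluing map $\xi_B$ is finite and unramified. At a point over $C$, the image of its differential is $\bigcap_{x\in E(B)}\ker s_x$. Its normal bundle is $\bigoplus_{e\in E(B)}N_e$, and $c_1(N_{\{h,h'\}})=-\psi_h-\psi_{h'}$.

**(F3) Gysin maps** ([F, Chapter 6]; for stacks, [V] and [K]). Let $i:X\to Y$ be a representable unramified map of smooth Deligne–Mumford stacks, with normal bundle $N$. For each $W\to Y$ there is a map $i^!:A_*(W)\to A_*(X\times_YW)$ refining $i^*$. These maps are compatible with composition, proper pushforward, open restriction and cap products, and they commute with each other.

For pure-dimensional $W$, the class $i^![W]$ is the intersection of the zero section of $N$ with the normal cone of $X\times_YW\to W$. We need only the two extreme cases, on an open substack $Z\subset X\times_YW$.

- **(a)** If $W$ is smooth and transverse to $i$ along $Z$, then $Z$ is smooth of the expected dimension. The cone is all of $N$, so $i^![W]|_Z=[Z]$.
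- **(b)** If $Z\to W$ is étale, the cone is zero, so $i^![W]|_Z=c_{\rm top}(N)\cap[Z]$.

## 4. Proof of Theorem 1

Put $F=M_A\times_MH$. By (1) there is a map over $H$,
$$q:\coprod_{(\Gamma,f)\in\mathfrak H_A}H_\Gamma\longrightarrow F .$$

**Lemma 1.** *Over each $C\in H(\mathbb C)$, the fibres of the source and target of $q$ are sets, and $q$ is a bijection between them.*

*Proof.* Let $\Delta$ be the dual graph of $C$. To present $C$ as a curve glued along $A$ is to say which nodes are cut and how the pieces and branches are labelled. So the fibre of $F$ is the set of contractions $a:\Delta\to A$.

Likewise, the fibre of $H_\Gamma$ is the set of equivariant contractions $c:\Delta\to\Gamma$. Indeed, cutting $C$ at the nodes kept by $c$ gives
$$\coprod_{v\in V(\Gamma)}C_v=\coprod_{v\in V(\Gamma)/G}G\times^{G_v}C_v .$$
Each $C_v$ lies in $H_v$, since freeness, balancing and monodromy are local conditions. This cutting is inverse to the gluing that defines $j_\Gamma$. In particular, any such $\Gamma$ is admissible.

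It remains to show that each $a$ equals $f\circ c$ for exactly one triple $(\Gamma,f,c)$. Let $S$ be the set of edges kept by $a$. Genericity forces $c$ to keep exactly $G\cdot S$. Contracting the edges of $\Delta$ outside $G\cdot S$ gives a generic pair, and $c$ amounts to an isomorphism from this pair to $(\Gamma,f)$. Such an isomorphism exists for exactly one member of $\mathfrak H_A$. It is unique: an automorphism of a generic pair fixes the half-edges of $A$ and their $G$-translates, hence every half-edge, hence the whole connected graph. ∎

**Lemma 2.** *The map $\phi$ is representable and unramified. It is transverse to a gluing map $\xi_B$ at every point of $M_B\times_MH$ where the nodes indexed by $E(B)$ lie in distinct $G$-orbits.*

*Proof.* Representability holds because an automorphism of a $G$-curve $C$ is determined by the underlying automorphism of the curve.

The group $G$ acts on the deformation space $T$ of $C$. By stability, a first-order deformation has no nontrivial automorphism restricting to the identity on $C$. So if its class is invariant, each $t\in G$ lifts to it uniquely, and the lifts form an action. Conversely, a deformation to which the action lifts has invariant class. Thus $d\phi$ identifies $T_CH$ with $T^G$, and $\phi$ is unramified.

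By (F2), transversality means that $T^G\to\bigoplus_{x\in E(B)}N_x$ is onto. Fix $x\in E(B)$. Choose $w\in T$ with $s_x(w)\ne0$ and $s_y(w)=0$ at every other node $y$ of $C$. Put
$$\widetilde w=\sum_{t\in G}tw\in T^G .$$
By naturality, $s_y(tw)=t\,s_{t^{-1}y}(w)$. Hence $s_y(\widetilde w)=0$ for $y\notin Gx$, and in particular for all other $y\in E(B)$. Balancing says that $G_x$ acts trivially on $N_x$, so
$$s_x(\widetilde w)=|G_x|\,s_x(w)\neq0 .$$
The image of $T^G$ therefore contains each summand $N_x$. ∎

*Proof of Theorem 1.* The map $q$ is proper, and by Lemma 1 it is representable and bijective over any étale chart of $H$. So the images of its finitely many summands are closed, disjoint and cover $F$. They are therefore open.

Fix $(\Gamma,f)$, and let $Z\subset F$ be the corresponding open and closed substack. By (2), $Z$ has pure dimension $d-|R|$.

Let $B$ be obtained from $A$ by contracting the edges outside $R$. Then $\xi_A=\xi_B\circ\rho$, where $\rho:M_A\to M_B$ is a product of gluing maps. By (F2), $c_{\rm top}(N_\rho)=\varepsilon_f$. Form the fibre squares
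$$\begin{array}{ccccc}
F&\longrightarrow&F'&\longrightarrow&H\\
\downarrow&&\downarrow&&\downarrow\\
M_A&\xrightarrow{\ \rho\ }&M_B&\xrightarrow{\ \xi_B\ }&M.
\end{array}$$

*The right square is transverse.* Let $U\subset F'$ be the open substack where $\phi$ is transverse to $\xi_B$. By Lemma 2, $Z$ maps into $U$. By (F3a), $U$ is smooth of pure dimension $d-|R|$, and $\xi_B^![H]|_U=[U]$.

*The left square is a self-intersection.* The map $Z\to U$ is unramified because $\rho$ is, so étale locally it is a closed embedding. But $Z$ and $U$ have the same pure dimension, and a closed subscheme of full dimension in a smooth connected variety is the whole variety. Hence $Z\to U$ is étale. By (F3b),
$$\xi_A^![H]\big|_Z=\rho^!\xi_B^![H]\big|_Z=\rho^![U]\big|_Z=\varepsilon_f\cap[Z]. \tag{3}$$

Being étale over $U$, the stack $Z$ is smooth. In characteristic zero, the proper representable bijection $H_\Gamma\to Z$ therefore has degree one on each component. So $[Z]=q_*[H_\Gamma]$. Summing (3) over all pairs gives
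$$\xi_A^![H]=\sum_{(\Gamma,f)\in\mathfrak H_A}\varepsilon_f\cap q_*[H_\Gamma]\quad\text{in }A_*(F). \tag{4}$$
Pushing (4) forward to $M_A$ proves Theorem 1. ∎

## 5. Proof of Theorem 2

Gysin maps commute, so $\phi^![M_A]=\xi_A^![H]$. Capping (4) with $\theta$ and pushing forward to $H$ thus gives
$$\phi^*\xi_{A*}\theta=\sum_{(\Gamma,f)}j_{\Gamma*}\,\phi_f^*(\varepsilon_f\theta). \tag{5}$$

We claim that $\phi_f^*=\delta_\Gamma^*\circ\sigma_f$ on polynomials in $\psi$ and $\kappa$. This comparison is known ([BR], [SvZ, Lemma 3.9]), and we include its proof.

For $v\in V(\Gamma)$, consider the universal quotient $C_v\to D_{\bar v}=C_v/G_v$ over $H_\Gamma$. At a marking or branch $l$ it has the form $z\mapsto z^{|G_l|}$, and elsewhere it is étale. So the cotangent line at a marking $\bar l$ is the $|G_l|$-th power of the one at $l$. This proves the claim for $\psi_l$.

Let $\omega^{\log}$ be the relative dualizing sheaf twisted by the markings. The class $\kappa_a$ is the pushforward of $c_1(\omega^{\log})^{a+1}$ to the base. Since $d\log z^m=m\,d\log z$, the sheaf $\omega^{\log}_{D_{\bar v}}$ pulls back to $\omega^{\log}_{C_v}$. The projection formula gives $\kappa_a(C_v)=|G_v|\,\kappa_a(D_{\bar v})$. Pullback along a gluing also preserves $\omega^{\log}$, so
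$$\phi_f^*\kappa_{u,a}=\sum_{f(v)=u}\kappa_a(C_v)=\delta_\Gamma^*\sigma_f(\kappa_{u,a}).$$
This proves the claim.

Now apply $\delta_*$ to (5). By (1) and the projection formula, the term of $(\Gamma,f)$ becomes
$$\xi_{\Gamma/G*}\,\delta_{\Gamma*}\delta_\Gamma^*\,\sigma_f(\varepsilon_f\theta)=\deg(\delta_\Gamma)\,\xi_{\Gamma/G*}\,\sigma_f(\varepsilon_f\theta).$$
The last assertion of the theorem holds because the classes $\xi_{A*}\theta$ span the tautological ring. ∎

## 6. Remarks

**Remark 1 (the fibre product and the excess class).** The proof shows that $H_\Gamma\to Z$ is a finite birational map of smooth stacks. By Zariski's main theorem it is an isomorphism. This recovers $M_A\times_MH\cong\coprod H_\Gamma$, which is [SvZ, Proposition 4.3]. Comparing (3) with the excess intersection formula then shows that $\phi_f^*\varepsilon_f$ is the top Chern class of the excess bundle $E_f$. So Theorem 1 also holds in the form stated in [SvZ], with $c_{\rm top}(E_f)$.

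**Remark 2 (the degrees).** The number $\deg\delta_\Gamma$ is the product of the degrees of the target maps of the factors $H_v$. These are classical Hurwitz numbers, as in [SvZ, §3.5].

For $H$ itself, let $n$ be the number of tuples $(x_1,y_1,\dots,x_{g'},y_{g'},z_1,\dots,z_b)$ that generate $G$, satisfy $\prod[x_k,y_k]\prod z_i=1$, and have $z_i$ conjugate to $\mu_i$. By Riemann's existence theorem, a fixed smooth pointed curve has $n/|G|$ connected $G$-covers of this type, each counted with weight $1/|\mathrm{Aut}|$. In each cover, exactly $[C_G(\mu_i):\langle\mu_i\rangle]$ points over the $i$-th marking have monodromy $\mu_i$, where $C_G$ denotes the centralizer. Hence
$$\deg\delta=\frac n{|G|}\prod_{i=1}^b[C_G(\mu_i):\langle\mu_i\rangle].$$
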